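\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cPi}{\mathcal{P}_\infty}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fsd}{F_{\sigma\delta}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\spann}{\operatorname{span}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

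\begin{document}

\title[Exact complexity of diameter two properties]{Exact Borel complexity of diameter two and octahedral properties in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the three diameter two properties, their two diametral versions, the Daugavet property and the three forms of octahedrality define $G_\delta$-complete classes in each of the codings $\cP$, $\cPi$ and $\cB$ of separable Banach spaces, and that the spaces with a dentable ball form an $\Fsd$-complete class. Two of these classes turn out to be the same: the diametral local diameter two property implies the diametral diameter two property. This solves a problem of Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca.
\end{abstract}

\maketitle

\section{Introduction}

Descriptive set theory measures how difficult it is to recognise a property of separable Banach spaces. B.~Bossard \cite{bos} made this precise by turning the class of these spaces into a standard Borel space, in which one can ask whether a property is Borel. To ask for its Borel class one needs a topology. G.~Godefroy and J.~Saint-Raymond \cite{gsr} proposed the admissible topologies for this purpose, and M.~C\'uth, M.~Dole\v{z}al, M.~Doucha and O.~Kurka \cite{cddk1} proposed three Polish spaces of seminorms $\cB\subset\cPi\subset\cP$. In the latter codings the exact complexity of many isometry classes is now known \cite{cddk2,cdkr}.

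G.~L\'opez-P\'erez, E.~Mart\'inez Va\~n\'o and A.~Rueda Zoca \cite{lmr} studied nine geometrical properties from this point of view (the definitions are in Section~\ref{sec:back}). They proved that the LD2P, the SD2P, the DLD2P, the Daugavet property, local octahedrality and octahedrality are $G_\delta$-complete in all three codings. For the D2P and the DD2P they obtained this in $\cB$, but only the bound $\Fsd$ in $\cPi$. For weak octahedrality they obtained the bound $\Fsd$ in $\cB$ and $\cPi$. They asked for the exact complexity in these remaining cases. They also pointed out that, if the DD2P were not $G_\delta$ in $\cPi$, it would differ from the DLD2P. Whether these two properties differ is \cite[Question 4.1]{blr}. That question, and even the weaker one of whether the DLD2P implies the D2P, is recorded as open in \cite{mpr} and again, in July 2026, in \cite{gmr}.

We settle all these questions. After fixing the notation, we prove in Section~\ref{sec:diam} that the DLD2P and the DD2P are the same property, for separable and non-separable spaces alike. They are also equivalent to the restricted DSD2P of \cite{mpr} and to the weak$^*$ version of the DD2P in the dual space (Theorem~\ref{thm:collapse}).

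In Section~\ref{sec:tests} we give a general criterion for a class to be $G_\delta$ in $\cP$, which allows both universal and existential quantifiers over the dual ball. In Sections~\ref{sec:d2p} and~\ref{sec:oct} we deduce that all nine properties are $G_\delta$-complete in all three codings (Theorems~\ref{thm:six} and~\ref{thm:three}). In fact we obtain a quantitative result, Theorem~\ref{thm:indices}. Let $d$ be the infimum of the diameters of the slices of the ball, or of its relatively weakly open subsets, or of its convex combinations of slices, or any of the three weak$^*$ analogues in the dual ball. Then the condition $d\geq t$ is $G_\delta$-complete for $0<t\leq2$, and the conditions $d\leq t$ and $d=t$ are $\Fsd$-complete for $0\leq t<2$. In particular, the bound $\Fsd$ given in \cite{lmr} for dentable balls is optimal. Section~\ref{sec:oct} also contains a proof of the characterisation of weak octahedrality that was left open in \cite{lmr}.

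Lastly, Section~\ref{sec:transfer} shows that the choice between $\cPi$ and $\cB$ never affects the Borel class of an isometric property.

\section{Background and notation}\label{sec:back}

Banach spaces are real, and $B_X$, $S_X$ and $X^*$ are the closed unit ball, the unit sphere and the dual of $X$. A \emph{slice} of $B_X$ is a non-empty set $\{x\in B_X:f(x)>\alpha\}$ with $f\in X^*$ and $\alpha\in\R$. The \emph{weak$^*$ slices} of $B_{X^*}$ are the slices given by elements of $X$. We write $\N=\{1,2,\dots\}$.

\subsection{The spaces of seminorms}

We follow \cite{cddk1}. Let $(e_n)$ be the canonical basis of $c_{00}$ and let $V$ be its rational span. The set $\cP$ of seminorms on $V$ is Polish in the topology of pointwise convergence. We identify $\mu\in\cP$ with its extension to a seminorm on $c_{00}$, and we let $X_\mu$ be the completion of $c_{00}/\{x:\mu(x)=0\}$. The $G_\delta$ subsets $\cPi$ and $\cB$ of $\cP$ consist of those $\mu$ for which, respectively, $X_\mu$ is infinite-dimensional and $\mu$ is a norm on $c_{00}$. The letter $\cI$ stands for any of these three spaces. For a property $P$ invariant under linear isometries, its \emph{isometry class} is
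$$\widehat P_\cI=\{\mu\in\cI:X_\mu\text{ has }P\},$$
and we drop the subscript when no confusion can arise.

A set in a Borel class $\Gamma$ is \emph{$\Gamma$-complete} if every $\Gamma$ subset of a zero-dimensional Polish space is a continuous preimage of it. A $G_\delta$ subset of a Polish space that is not $F_\sigma$ is $G_\delta$-complete \cite[22.11]{kech}. We will also use that
\begin{align*}
N_2&=\{\sigma\in\{0,1\}^\N:\sigma_k=1\text{ for infinitely many }k\},\\
C_3&=\{\sigma\in\N^\N:\sigma_k\to\infty\}
\end{align*}
are $G_\delta$-complete and $\Fsd$-complete, respectively \cite[23.A]{kech}.

\subsection{Diameter \texorpdfstring{$2$}{2} and Daugavet properties}

We denote by $d_s(X)$, $d_w(X)$ and $d_c(X)$ the infimum of the diameters of, respectively, the slices, the non-empty relatively weakly open subsets and the convex combinations of slices of $B_X$. The space $X$ has the \emph{local diameter $2$ property} (LD2P) if $d_s(X)=2$, the \emph{diameter $2$ property} (D2P) if $d_w(X)=2$, and the \emph{strong diameter $2$ property} (SD2P) if $d_c(X)=2$. Its ball is \emph{dentable} if $d_s(X)=0$.

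\begin{definition}
A Banach space $X\neq\{0\}$ has the \emph{Daugavet property} (DP) if
\begin{equation}\label{eq:far}
\sup_{y\in C}\norm{x-y}=2
\end{equation}
for every slice $C$ of $B_X$ and every $x\in S_X$ (see \cite{kssw}). It has
\begin{enumerate}
\item the \emph{diametral local diameter $2$ property} (DLD2P),
\item the \emph{diametral diameter $2$ property} (DD2P),
\item the \emph{restricted diametral strong diameter $2$ property} (restricted DSD2P),
\end{enumerate}
if \eqref{eq:far} holds for every $x\in C\cap S_X$ whenever $C$ is, respectively, a slice, a relatively weakly open subset, or a convex combination of slices of $B_X$ (see \cite{blr,mpr}).
\end{definition}

A point $x\in S_X$ is a \emph{$\Delta$-point} \cite{ahlp} if \eqref{eq:far} holds for all slices containing $x$. It is a \emph{super $\Delta$-point} \cite{mpr} if \eqref{eq:far} holds for all relatively weakly open subsets of $B_X$ containing $x$. The weak$^*$ versions in a dual space are defined in the obvious way. By \cite[Theorem 3.6]{ahntt} (see also \cite[Remark 2.6]{mpr}),
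\begin{equation}\label{eq:dualdelta}
X\text{ has the DLD2P}\iff\text{every point of }S_{X^*}\text{ is a weak$^*$ $\Delta$-point}.
\end{equation}

\subsection{Octahedral norms}

\begin{definition}
A Banach space $X$ is \emph{weakly octahedral} (WOH) if, for every finite-dimensional subspace $E$, every $f\in B_{X^*}$ and every $\eps>0$, there is $y\in S_X$ with
$$\norm{x+y}\geq(1-\eps)(\abs{f(x)}+1)\qquad(x\in E).$$
It is \emph{octahedral} (OH) if the same holds with $\norm x$ in place of $\abs{f(x)}$, and \emph{locally octahedral} (LOH) if this last condition holds whenever $\dim E\leq1$.
\end{definition}

Define $d_s^*(X)$, $d_w^*(X)$ and $d_c^*(X)$ as above, using the weak$^*$ slices and the relatively weak$^*$ open subsets of $B_{X^*}$. Then $X$ is LOH, WOH or OH if and only if $d_s^*(X)=2$, $d_w^*(X)=2$ or $d_c^*(X)=2$, respectively \cite{hlp} (see also \cite{blroct} for the last case). Goldstine's theorem and the weak$^*$ lower semicontinuity of the bidual norm give
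\begin{equation}\label{eq:goldstine}
d_s^*(X^*)=d_s(X),\qquad d_w^*(X^*)=d_w(X),\qquad d_c^*(X^*)=d_c(X).
\end{equation}
We call $d_s,d_w,d_c,d_s^*,d_w^*,d_c^*$ the \emph{six indices}.

\section{Diametral diameter \texorpdfstring{$2$}{2} properties}\label{sec:diam}

R.~Shvydkoy \cite{shv} passed from slices to weakly open sets in spaces with the Daugavet property. He chose points in several slices one after another, each time applying the hypothesis to a combination of the earlier points, and then used Bourgain's lemma. For the DLD2P the slices supplied by Bourgain's lemma are of no use, since they need not contain the given point $x$ (see \cite[Remark 2.3]{mpr}). We keep the successive choices and make two changes. The earlier points enter with a very small weight, so that the hypothesis is only applied close to $x$. Moreover, each slice is chosen to correct the error made so far, as in the proof of Blackwell's approachability theorem \cite{bla}.

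To treat the weak and weak$^*$ topologies together, fix a Banach space $Z$ and a linear subspace $Y$ of $Z^*$. We call $z\in S_Z$ a \emph{$\Delta_Y$-point} if for all $g\in Y$ and $\eta,\eps>0$ there is $y\in B_Z$ such that
$$g(y)>g(z)-\eta\qquad\text{and}\qquad\norm{z-y}>2-\eps.$$
For $(Z,Y)=(X,X^*)$ these are the $\Delta$-points, and for $(Z,Y)=(X^*,X)$ they are the weak$^*$ $\Delta$-points. We call a set $F\subset B_Z$ \emph{$\eps$-flat} if there is $h\in B_{Z^*}$ with $h(z)\geq1-\eps$ for all $z\in F$.

\begin{lemma}\label{lem:step}
Let $0<\eps\leq\delta<1$ and $x\in S_Z$, and assume that every point of $S_Z$ at distance at most $3\delta$ from $x$ is a $\Delta_Y$-point. Let $F\subset B_Z$ be an $\eps$-flat set that contains $x$ and has at most $M$ elements. Then, for every $g\in Y$ with $\norm g\leq1$, there is $y\in B_Z$ such that $g(y)>g(x)-4\delta$ and $F\cup\{-y\}$ is $(2M\eps/\delta)$-flat.
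\end{lemma}

\begin{proof}
Put
$$u=(1-\delta)x+\frac{\delta}{\abs F}\sum_{z\in F}z.$$
This is a convex combination of the elements of $F$ in which each of them has weight at least $\delta/M$. Since $F$ is $\eps$-flat, $1-\eps\leq\norm u\leq1$. Hence $\hat u=u/\norm u$ satisfies $\norm{\hat u-u}\leq\eps$ and $\norm{\hat u-x}\leq\eps+2\delta\leq3\delta$. So $\hat u$ is a $\Delta_Y$-point, and there is $y\in B_Z$ with
$$g(y)>g(\hat u)-\delta\geq g(x)-4\delta\qquad\text{and}\qquad\norm{\hat u-y}>2-\eps.$$
Let $h\in S_{Z^*}$ norm $\hat u-y$. Then $h(-y)>1-\eps$ and $h(\hat u)>1-\eps$, so $1-h(u)<2\eps$. The number $1-h(u)$ is a convex combination of the non-negative numbers $1-h(z)$, $z\in F$, with weights at least $\delta/M$. Therefore $1-h(z)<2M\eps/\delta$ for every $z\in F$. As $\eps\leq2M\eps/\delta$, the functional $h$ works for $F\cup\{-y\}$.
\end{proof}

The loss in this lemma is large, but it does no harm because the number of times we apply it can be fixed before $\eps$ is chosen.

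\begin{proposition}\label{prop:local}
Let $x_1,\dots,x_m\in S_Z$ satisfy $\norm{x_1+\dots+x_m}=m$, and assume that each $x_i$ has a norm neighbourhood in $S_Z$ consisting of $\Delta_Y$-points. Let $U_i$ be a $\sigma(Z,Y)$-neighbourhood of $x_i$ for each $i$, and let $\gamma>0$. Then there are $y_i\in U_i\cap B_Z$ and $h\in B_{Z^*}$ such that
$$h(x_i)\geq1-\gamma\qquad\text{and}\qquad h(y_i)\leq-1+\gamma\qquad(i=1,\dots,m).$$
\end{proposition}

\begin{proof}
Choose $r>0$ and an operator $T$ from $Z$ to a Euclidean space $\ell_2^n$, with $\norm T\leq1$ and coordinates in $Y$, such that for each $i$
\begin{equation}\label{eq:nbhd}
\norm{T(z-x_i)}<r\ \Longrightarrow\ z\in U_i.
\end{equation}
Fix an integer $N>5/r^2$. Then fix $0<\delta\leq1/(16N)$ so small that every point of $S_Z$ at distance at most $3\delta$ from some $x_i$ is a $\Delta_Y$-point. Finally, put
$$M=m(N+1),\qquad L=2M/\delta,\qquad\eps_0=L^{-mN}\min\{\gamma,\delta\}.$$

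We choose vectors $y_{ij}\in B_Z$, for $1\leq i\leq m$ and $1\leq j\leq N$, in lexicographic order. Write
$$w_{i0}=0,\qquad w_{ij}=\sum_{l=1}^jT(y_{il}-x_i).$$
We will ensure the following two conditions.
\begin{enumerate}
\item[(a)] After $k$ choices, the set $F_k$ formed by $x_1,\dots,x_m$ and the opposites of the chosen vectors is $L^k\eps_0$-flat.
\item[(b)] $\norm{w_{ij}}^2\leq5j$.
\end{enumerate}
A functional that norms $x_1+\dots+x_m$ takes the value $1$ at each $x_i$, so (a) holds for $k=0$.

Suppose that $k<mN$ choices have been made and that $y_{ij}$ is the next one. Since $\norm{w_{i,j-1}}\leq2N$, the functional
$$g(z)=-\frac1{2N}\langle w_{i,j-1},Tz\rangle$$
belongs to $Y$ and has norm at most $1$. Also $\abs{F_k}\leq M$ and $L^k\eps_0\leq\delta$. Lemma~\ref{lem:step}, applied to $x_i$, $F_k$ and $g$ with $\eps=L^k\eps_0$, gives $y_{ij}\in B_Z$ such that (a) holds for $k+1$ and
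$$\langle w_{i,j-1},T(y_{ij}-x_i)\rangle<8N\delta\leq\tfrac12.$$
Consequently
\begin{align*}
\norm{w_{ij}}^2&=\norm{w_{i,j-1}}^2+2\langle w_{i,j-1},T(y_{ij}-x_i)\rangle+\norm{T(y_{ij}-x_i)}^2\\
&\leq5(j-1)+1+4,
\end{align*}
which is (b).

Now let $y_i=\frac1N\sum_{j=1}^Ny_{ij}\in B_Z$. By (b),
$$\norm{T(y_i-x_i)}=\frac{\norm{w_{iN}}}{N}\leq\sqrt{5/N}<r,$$
so $y_i\in U_i$ by \eqref{eq:nbhd}. By (a), the set $F_{mN}$ is $\gamma$-flat. Thus there is $h\in B_{Z^*}$ with $h(x_i)\geq1-\gamma$ and $h(y_{ij})\leq-1+\gamma$ for all $i,j$. Averaging over $j$ finishes the proof.
\end{proof}

The case $m=1$ shows that every interior point, relative to $S_X$, of the set of $\Delta$-points is a super $\Delta$-point. When the whole sphere consists of $\Delta$-points we obtain the following.

\begin{theorem}\label{thm:collapse}
For a Banach space $X\neq\{0\}$ the following are equivalent:
\begin{enumerate}
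\item $X$ has the DLD2P.
\item $X$ has the DD2P.
\item $X$ has the restricted DSD2P.
\item If $C$ is a convex combination of relatively weakly open subsets of $B_X$ and $x\in C\cap S_X$, then $\sup_{y\in C}\norm{x-y}=2$.
\item Every point of $S_{X^*}$ is a weak$^*$ super $\Delta$-point.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (4) implies (2) and (3), and each of these implies (1).

Assume (1). Let $C=\sum_{i=1}^m\lambda_i(U_i\cap B_X)$, where the $U_i$ are weakly open, $\lambda_i>0$ and $\sum_i\lambda_i=1$. Let $x=\sum_i\lambda_ix_i\in S_X$ with $x_i\in U_i\cap B_X$. A functional that norms $x$ takes the value $1$ at each $x_i$, so $x_i\in S_X$ and $\norm{x_1+\dots+x_m}=m$. Given $\gamma>0$, take $y_i$ and $h$ from Proposition~\ref{prop:local} with $(Z,Y)=(X,X^*)$. Then $y=\sum_i\lambda_iy_i\in C$ and $\norm{x-y}\geq h(x-y)\geq2-2\gamma$. This proves (4).

By \eqref{eq:dualdelta}, (5) implies (1). The converse follows from \eqref{eq:dualdelta} and Proposition~\ref{prop:local} with $(Z,Y)=(X^*,X)$ and $m=1$.
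\end{proof}

The equivalence of (2) and (5) answers a question raised in \cite[Remark 2.6]{mpr}.

\begin{corollary}
Every Banach space with the DLD2P has the D2P and is weakly octahedral.
\end{corollary}

\begin{proof}
Such a space $X$ is infinite-dimensional, because its ball is not dentable. So every non-empty relatively weakly open subset of $B_X$ meets $S_X$, and every non-empty relatively weak$^*$ open subset of $B_{X^*}$ meets $S_{X^*}$. Assertions (2) and (5) of Theorem~\ref{thm:collapse} now give $d_w(X)=d_w^*(X)=2$.
\end{proof}

\section{Description of geometrical properties in \texorpdfstring{$\cP$}{P}}\label{sec:tests}

In \cite[Section 4]{lmr}, following \cite[Section 2.1.2]{dodos}, a functional $f$ is coded by the quotients $f(v)/\mu(v)$, and a universal quantifier over the dual ball is removed by compactness. The division is what confines that argument to $\cB$. We use the same compactness idea without dividing, and we add an approximation property that takes care of existential quantifiers.

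Identify each linear functional $f$ on $c_{00}$ with $(f(e_n))_n\in\R^\N$, and give $\R^\N$ the product topology. For $\mu\in\cP$ let
$$D_\mu=\{f\in\R^\N:\abs{f(v)}\leq\mu(v)\text{ for all }v\in V\},\qquad V_\mu=\{v\in V:\mu(v)<1\}.$$
The canonical map $c_{00}\to X_\mu$ identifies $B_{X_\mu^*}$ with $D_\mu$ and sends $V_\mu$ onto a dense subset of $B_{X_\mu}$. The next lemma says that $D_\mu$ depends continuously on $\mu$. A normalised version of this fact appears in \cite[Lemmas 4.7 and 4.9]{cddk2}.

\begin{lemma}\label{lem:cont}
Let $\mu_k\to\mu$ in $\cP$.
\begin{enumerate}
\item If $f_k\in D_{\mu_k}$ for all $k$, then a subsequence of $(f_k)$ converges to an element of $D_\mu$.
\item Every $f\in D_\mu$ is the limit of a sequence $(f_k)$ with $f_k\in D_{\mu_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $j$ we have $\abs{f_k(e_j)}\leq\sup_l\mu_l(e_j)<\infty$, so some subsequence converges in $\R^\N$. The inequalities $\abs{f_k(v)}\leq\mu_k(v)$ pass to the limit.

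(2) Fix $N\in\N$ and $\eta>0$, and let $E=\spann\{e_1,\dots,e_N\}$. On $(E,\norm\cdot_1)$ the seminorms $\mu_k$ are equi-Lipschitz and converge to $\mu$ on a dense set, so they converge uniformly on the unit sphere. Thus, for all large $k$,
$$\abs{f(x)}\leq\mu(x)\leq\mu_k(x)+\eta\norm x_1\qquad(x\in E).$$
By the Hahn--Banach theorem, the functional $(x,x)\mapsto f(x)$, $x\in E$, extends to a functional $(x,y)\mapsto g(x)+g'(y)$ on $c_{00}\times E$ that is dominated by the seminorm $\mu_k(x)+\eta\norm y_1$. Then $g\in D_{\mu_k}$ and $\abs{f(e_j)-g(e_j)}=\abs{g'(e_j)}\leq\eta$ for $j\leq N$. Hence every neighbourhood of $f$ meets $D_{\mu_k}$ for all large $k$. Since $\R^\N$ is metrizable, (2) follows.
\end{proof}

\begin{definition}
A \emph{test} consists of $n,m\in\N$ and a continuous real function $\theta$ on the set of $(n+m)\times(n+m)$ matrices with entries in $[-1,1]$. A Banach space $X$ \emph{passes} it if, for all $x_1,\dots,x_n\in B_X$, all $f_1,\dots,f_n\in B_{X^*}$ and all $\eps>0$, there are $x_{n+1},\dots,x_{n+m}\in B_X$ and $f_{n+1},\dots,f_{n+m}\in B_{X^*}$ such that
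$$\theta\bigl((f_i(x_j))_{i,j}\bigr)>-\eps.$$
\end{definition}

We refer to the variables with index at most $n$ as \emph{given} and to the others as \emph{sought}. Unused variables can always be added, so the numbers of vectors and functionals need not match.

\begin{theorem}\label{thm:test}
For every test, the set of all $\mu\in\cP$ such that $X_\mu$ passes it is $G_\delta$ in $\cP$.
\end{theorem}

\begin{proof}
For $\vec u\in V^n$ and $p\in\N$, let $O(\vec u,p)$ be the set of those $\mu$ such that $\vec u\in V_\mu^n$ and
\begin{equation}\label{eq:O}
\forall\vec f\in D_\mu^n\ \ \exists\vec v\in V_\mu^m\ \ \exists\vec g\in D_\mu^m\quad\theta(\vec u,\vec v;\vec f,\vec g)>-1/p.
\end{equation}
Here $\theta$ is evaluated at the matrix of values of the functionals $(\vec f,\vec g)$ on the vectors $(\vec u,\vec v)$. Since $\theta$ is uniformly continuous and $V_\mu$ is dense in $B_{X_\mu}$, all vectors in the test may be restricted to $V_\mu$. So the set in the statement equals
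$$\bigcap_{p\in\N}\ \bigcap_{\vec u\in V^n}\Bigl(O(\vec u,p)\cup\bigl\{\mu:\max_i\mu(u_i)\geq1\bigr\}\Bigr).$$
The second set in the union is closed, so it suffices to prove that $O(\vec u,p)$ is open.

Suppose that $\mu_k\to\mu\in O(\vec u,p)$ and that $\mu_k\notin O(\vec u,p)$ for all $k$. For large $k$ we have $\vec u\in V_{\mu_k}^n$, so there is $\vec f_k\in D_{\mu_k}^n$ witnessing the failure of \eqref{eq:O} for $\mu_k$. By Lemma~\ref{lem:cont}(1) we may pass to a subsequence along which $\vec f_k\to\vec f\in D_\mu^n$. Take $\vec v$ and $\vec g$ as in \eqref{eq:O} for $\mu$ and $\vec f$. By Lemma~\ref{lem:cont}(2) there are $\vec g_k\in D_{\mu_k}^m$ converging to $\vec g$. For large $k$ we then have $\vec v\in V_{\mu_k}^m$ and $\theta(\vec u,\vec v;\vec f_k,\vec g_k)>-1/p$. This contradicts the choice of $\vec f_k$.
\end{proof}

\section{Complexity of diameter \texorpdfstring{$2$}{2} and Daugavet properties}\label{sec:d2p}

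Tests are symmetric in $X$ and $X^*$, so a single argument bounds the complexity of all six indices.

\begin{lemma}\label{lem:upper}
If $d$ is one of the six indices and $t>0$, then $\{\mu\in\cP:d(X_\mu)\geq t\}$ is $G_\delta$.
\end{lemma}

\begin{proof}
Let $(Z,Y)$ be $(X,X^*)$ for the unstarred indices and $(X^*,X)$ for the starred ones. In both cases $\norm z=\sup_{\psi\in B_Y}\psi(z)$ for $z\in Z$. For $n\in\N$ consider the tests
\begin{align*}
\theta_n&=\min\Bigl\{\frac1n\sum_{i=1}^n\psi(p_i-q_i)-t,\ \min_{i\leq n}\varphi_i(p_i-z_i),\ \min_{i\leq n}\varphi_i(q_i-z_i)\Bigr\},\\
\theta_n'&=\min\Bigl\{\psi(p-q)-t,\ -\max_{i\leq n}\abs{\varphi_i(p-z)},\ -\max_{i\leq n}\abs{\varphi_i(q-z)}\Bigr\},
\end{align*}
where $z,z_i\in B_Z$ and $\varphi_i\in B_Y$ are given, while $p,q,p_i,q_i\in B_Z$ and $\psi\in B_Y$ are sought.

The space $X$ passes $\theta_n$ if and only if, for all $z_i$, $\varphi_i$ and $\eps>0$, the arithmetic mean of the $n$ slices
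$$\{p\in B_Z:\varphi_i(p)>\varphi_i(z_i)-\eps\}$$
has diameter greater than $t-\eps$. Every slice of $B_Z$ given by an element of $Y$ contains a slice of this form for all small $\eps$. So $X$ passes $\theta_n$ if and only if every mean of $n$ slices given by $Y$ has diameter at least $t$. Slices are convex, so a convex combination of slices with rational coefficients is a mean of slices, with repetitions. Also, its diameter depends continuously on the coefficients. Hence $d_s(X)\geq t$ (or $d_s^*(X)\geq t$) if and only if $X$ passes $\theta_1$, and $d_c(X)\geq t$ (or $d_c^*(X)\geq t$) if and only if $X$ passes every $\theta_n$.

In the same way, the sets $\{p\in B_Z:\max_{i\leq n}\abs{\varphi_i(p-z)}<\eps\}$ form a basis of the topology $\sigma(Z,Y)$ on $B_Z$. So $d_w(X)\geq t$ (or $d_w^*(X)\geq t$) if and only if $X$ passes every $\theta_n'$. Theorem~\ref{thm:test} completes the proof.
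\end{proof}

For the lower bounds we use one family of renormings of $c_0$. Given $a\in[0,1]^\N$, let $E_a$ be the space $\R\times c_0$ with the norm
$$\norm{(r,x)}_a=\max\Bigl\{\abs r,\ \sup_k\bigl(\abs{x_k}+(1-a_k)\abs r\bigr)\Bigr\},$$
which is equivalent to the supremum norm. Its ball is
\begin{equation}\label{eq:ball}
B_{E_a}=\bigl\{(r,x):\abs r\leq1,\ \abs{x_k}\leq a_k+(1-a_k)(1-\abs r)\text{ for all }k\bigr\}.
\end{equation}
Maximising a functional on this set, first in $x$ and then in $r$, shows that $E_a^*$ is $\R\times\ell_1$ with the norm
$$\norm{(s,y)}_a^*=\max\Bigl\{\sum_k\abs{y_k},\ \abs s+\sum_ka_k\abs{y_k}\Bigr\}.$$

\begin{lemma}\label{lem:family}
For every $a\in[0,1]^\N$,
$$d_s(E_a)=d_w(E_a)=d_c(E_a)=2\limsup_ka_k.$$
\end{lemma}

\begin{proof}
Let $C=\sum_{i=1}^n\lambda_iW_i$ be a convex combination of non-empty relatively weakly open subsets of $B_{E_a}$. The finitely supported vectors of the ball are dense in it, so we can choose such a vector $p_i$ in each $W_i$. The vectors $u_k=(0,e_k)$ have norm one and tend weakly to $0$. By \eqref{eq:ball}, $p_i\pm a_ku_k\in B_{E_a}$ once $k$ is beyond the support of $p_i$. Hence $p_i\pm a_ku_k\in W_i$ for all $i$ and all large $k$, and then $C$ has diameter at least $2a_k$. So the three indices are at least $2\limsup_ka_k$.

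Since $d_w\leq d_s$ and $d_c\leq d_s$, it remains to find small slices. Fix $N\in\N$ and $\eps>0$, and put
$$p=\Bigl(1,\sum_{k\leq N}a_ke_k\Bigr)\in B_{E_a},\qquad\varphi(r,x)=(N+1)r+\sum_{k\leq N}x_k.$$
If $(r,x)\in B_{E_a}$, then $\abs{x_k}\leq a_k+1-r$ for all $k$ by \eqref{eq:ball}. Therefore every term on the right of
$$\varphi(p)-\varphi(r,x)=(1-r)+\sum_{k\leq N}(a_k+1-r-x_k)$$
is non-negative. On the slice where $\varphi>\varphi(p)-\eps$ we thus have $0\leq1-r<\eps$, together with $\abs{x_k-a_k}<\eps$ for $k\leq N$ and $\abs{x_k}\leq a_k+\eps$ for $k>N$. Each point of this slice is then at distance at most $\sup_{k>N}a_k+2\eps$ from $p$. Letting $\eps\to0$ and $N\to\infty$ gives $d_s(E_a)\leq2\limsup_ka_k$.
\end{proof}

\begin{theorem}\label{thm:indices}
Let $d$ be one of the six indices and let $\cI$ be $\cP$, $\cPi$ or $\cB$.
\begin{enumerate}
\item For $0<t\leq2$, the set $\{\mu\in\cI:d(X_\mu)\geq t\}$ is $G_\delta$-complete.
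\item For $0\leq t<2$, the sets $\{\mu\in\cI:d(X_\mu)\leq t\}$ and $\{\mu\in\cI:d(X_\mu)=t\}$ are $\Fsd$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
The set in (1) is $G_\delta$ by Lemma~\ref{lem:upper}. The condition $d\leq t$ is the conjunction of the $F_\sigma$ conditions $d<t+1/p$, $p\in\N$, so both sets in (2) are $\Fsd$.

For $a\in[0,1]^\N$ and $v=\sum_jq_je_j\in V$, let $\mu_a(v)$ be the norm of $(q_1,(q_2,q_3,\dots))$ in $E_a$ if $d$ is unstarred, and in $E_a^*$ if $d$ is starred. Then $\mu_a\in\cB$, and $X_{\mu_a}$ is isometric to $E_a$ or to $E_a^*$, respectively. In the formula for $\norm\cdot_a$ the terms with $x_k=0$ do not exceed $\abs r$. So in both cases $\mu_a(v)$ is a continuous function of finitely many coordinates of $a$, and $a\mapsto\mu_a$ is continuous. By Lemma~\ref{lem:family} and \eqref{eq:goldstine},
$$d(X_{\mu_a})=2\limsup_ka_k.$$

For (1), send $\sigma\in\{0,1\}^\N$ to $a_k=t\sigma_k/2$. Then $d(X_{\mu_a})\geq t$ if and only if $\sigma\in N_2$. For (2), send $\sigma\in\N^\N$ to $a_k=t/2+(1-t/2)/\sigma_k$. Then $d(X_{\mu_a})=t$ if $\sigma\in C_3$, and $d(X_{\mu_a})>t$ otherwise. These are the required continuous reductions.
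\end{proof}

\begin{corollary}
The class of spaces with a dentable ball is $\Fsd$-complete in $\cP$, $\cPi$ and $\cB$.
\end{corollary}

We now come to the six properties of \cite[Theorems 4.2 and 4.3]{lmr}. The new cases are the D2P and the DD2P outside $\cB$. We include the others because the same method covers them.

\begin{theorem}\label{thm:six}
The classes $\widehat{LD2P}$, $\widehat{D2P}$, $\widehat{SD2P}$, $\widehat{DLD2P}$, $\widehat{DD2P}$ and $\widehat{DP}$ are $G_\delta$-complete in $\cP$, $\cPi$ and $\cB$. Moreover, $\widehat{DLD2P}=\widehat{DD2P}$.
\end{theorem}

\begin{proof}
The first three classes are covered by Theorem~\ref{thm:indices} with $t=2$, and the final equality is part of Theorem~\ref{thm:collapse}. The classes $\widehat{DLD2P}$ and $\widehat{DP}$ are not $F_\sigma$ in $\cI$ by \cite[Proposition 3.4]{lmr}, so we only have to check that they are $G_\delta$. Consider the tests
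\begin{align*}
\theta&=\min\{f(y-x),\ g(x-y)-2\}+1-h(x),\\
\theta'&=\min\{f(y-z),\ g(x-y)-2\}+1-h(x),
\end{align*}
where $x,z\in B_X$ and $f,h\in B_{X^*}$ are given, while $y\in B_X$ and $g\in B_{X^*}$ are sought.

If $X$ passes $\theta$, then $X\neq\{0\}$, and taking $x\in S_X$ and $h(x)=1$ shows that $X$ has the DLD2P. Conversely, let $X$ have the DLD2P and let $x,f,h,\eps$ be given. Pick $\hat x\in S_X$ with $\norm{\hat x-x}=1-\norm x\leq1-h(x)$. There are $y$ and $g$ with $f(y-\hat x)>-\eps$ and $g(\hat x-y)>2-\eps$, and for them $\theta>-\eps$. The same argument shows that $X$ passes $\theta'$ if and only if it has the Daugavet property. Now apply Theorem~\ref{thm:test}.
\end{proof}

\section{Complexity of octahedral spaces}\label{sec:oct}

Theorem~\ref{thm:indices} with $t=2$, applied to the starred indices, gives the following result. For LOH and OH it is \cite[Theorem 6.2]{lmr}. For WOH it replaces the bound $\Fsd$ of \cite[Theorem 6.6]{lmr} by the exact class.

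\begin{theorem}\label{thm:three}
The classes $\widehat{LOH}$, $\widehat{WOH}$ and $\widehat{OH}$ are $G_\delta$-complete in $\cP$, $\cPi$ and $\cB$.
\end{theorem}

A different route to the complexity of $\widehat{WOH}$ in $\cB$ was proposed in \cite{lmr}. By \cite{hlp}, $X$ is WOH if and only if for all $x_1,\dots,x_n\in S_X$, $f\in B_{X^*}$ and $\eps>0$ there is $y\in S_X$ with $\norm{x_i+ty}\geq(1-\eps)(\abs{f(x_i)}+t)$ for all $i$ and all $t>0$. The proposed route depended on the open question of whether $t=1$ is enough. We show that it is.

\begin{theorem}\label{thm:t1}
For a Banach space $X\neq\{0\}$ the following are equivalent:
\begin{enumerate}
\item $X$ is weakly octahedral.
\item For all $x_1,\dots,x_n\in S_X$, $f\in B_{X^*}$ and $\eps>0$ there is $y\in S_X$ such that $\norm{x_i+y}\geq(1-\eps)(\abs{f(x_i)}+1)$ for $i=1,\dots,n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (2)$\Rightarrow$(1) needs a proof. We first show that, for every $f\in S_{X^*}$, every non-empty finite set $A\subset X$ and every $\gamma>0$, there is $y\in S_X$ with
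\begin{equation}\label{eq:woh}
\norm{x+y}\geq1+\abs{f(x)}-\gamma\qquad(x\in A).
\end{equation}
Let $R=1+\max_{x\in A}\norm x$, fix $0<s<\min\{1/(2R),\gamma/(7R)\}$, and choose $x_0\in S_X$ with $f(x_0)>1-s^2$. For $x\in A$ let $\sigma_x=\pm1$ satisfy $\sigma_xf(x)=\abs{f(x)}$, and put
$$z_x=(1-s)\sigma_xx_0+sx.$$
Then $\norm{z_x-\sigma_xx_0}\leq sR<1/2$. So $1/2<\norm{z_x}<2$, and $\hat z_x=z_x/\norm{z_x}$ satisfies $\norm{\hat z_x-\sigma_xx_0}\leq2sR$. By (2) with $\eps=s^2/2$, there is $y\in S_X$ such that
$$\norm{\hat z_x+y}\geq1+\abs{f(\hat z_x)}-s^2\qquad(x\in A).$$

Fix $x\in A$, write $g=\sigma_xf$, and let $h\in S_{X^*}$ norm $\hat z_x+y$. Since $h(y)\leq1$ and $h(\hat z_x)\leq1$, we get
\begin{equation}\label{eq:two}
h(\hat z_x)\geq g(\hat z_x)-s^2\qquad\text{and}\qquad h(y)\geq g(\hat z_x)-s^2.
\end{equation}
The first inequality gives $(h-g)(z_x)\geq-2s^2$. Also $(h-g)(\sigma_xx_0)\leq1-f(x_0)<s^2$. Hence
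$$s\,(h-g)(x)=(h-g)(z_x)-(1-s)(h-g)(\sigma_xx_0)\geq-3s^2,$$
that is, $h(x)\geq\abs{f(x)}-3s$. The second inequality in \eqref{eq:two} gives
$$h(y)\geq f(x_0)-2sR-s^2\geq1-4sR.$$
Adding these estimates, $\norm{x+y}\geq1+\abs{f(x)}-7sR$, which proves \eqref{eq:woh}.

Next, $X$ is infinite-dimensional. Otherwise, given $x\in S_X$, we could apply (2) to $x$, $-x$ and a functional norming $x$, and obtain by compactness some $y\in S_X$ with $\norm{x\pm y}=2$. Functionals norming $x+y$ and $x-y$ would be distinct and would both norm $x$. This is impossible for all $x\in S_X$, since a finite-dimensional space has smooth points.

Finally, let $E\subset X$ be finite-dimensional, $f\in B_{X^*}$ and $0<\eps<1$. After adding to $f$ a suitable functional that vanishes on $E$, we may assume that $\norm f=1$. Apply \eqref{eq:woh} to a finite $\eps/4$-net of $(2/\eps)B_E$, with $\gamma=\eps/2$. For $x\in E$ with $\norm x\leq2/\eps$ we get
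$$\norm{x+y}\geq1+\abs{f(x)}-\eps\geq(1-\eps)(\abs{f(x)}+1).$$
For $\norm x>2/\eps$ we have $\norm{x+y}\geq\norm x-1\geq(1-\eps)(\norm x+1)$. So $X$ is WOH.
\end{proof}

\section{Isometry classes in \texorpdfstring{$\cPi$ and $\cB$}{the two infinite-dimensional codings}}\label{sec:transfer}

Results are carried from $\cB$ to $\cPi$ in \cite{lmr} by means of the $\boldsymbol\Sigma^0_2$-measurable map of \cite{cddk1}, at the cost of one level in the Borel hierarchy. That cost can be avoided for every property and at every level. The idea is to recode a space along a generic sequence, using Vaught's category transform \cite{vau}. It is familiar from the L\'opez-Escobar theorem and its metric version \cite{bdnt}.

\begin{theorem}\label{thm:transfer}
Let $P$ be a property invariant under linear isometries and let $1\leq\alpha<\omega_1$. Then $\widehat P_{\cB}$ is $\boldsymbol\Sigma^0_\alpha$ in $\cB$ if and only if $\widehat P_{\cPi}$ is $\boldsymbol\Sigma^0_\alpha$ in $\cPi$. The same holds for $\boldsymbol\Pi^0_\alpha$.
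\end{theorem}

\begin{proof}
Since $\cB\subset\cPi$ and we can take complements, it is enough to prove the ``only if'' part for $\boldsymbol\Sigma^0_\alpha$.

Give $V$ the discrete topology. Let $\mathcal R$ be the set of pairs $(\mu,(v_k))\in\cPi\times V^\N$ such that $(v_k)$ is linearly independent in $X_\mu$ and spans a dense subspace. Linear independence in $X_\mu$ of a fixed finite family is an open condition on $\mu$, by the uniform convergence noted in the proof of Lemma~\ref{lem:cont}. Density means that for all $j,p\in\N$ some rational combination $w$ of the $v_k$ satisfies $\mu(e_j-w)<1/p$. So $\mathcal R$ is $G_\delta$, hence Polish. The map $\rho:\mathcal R\to\cB$ given by
$$\rho(\mu,(v_k))\Bigl(\sum_kq_ke_k\Bigr)=\mu\Bigl(\sum_kq_kv_k\Bigr)$$
is continuous, and $X_{\rho(\mu,(v_k))}$ is isometric to $X_\mu$.

Let $\pi:\mathcal R\to\cPi$ be the projection. A finite family in $V$ that is independent in $X_\mu$ can be extended to a sequence in the fibre over $\mu$: run through $e_1,e_2,\dots$ and append each vector that is not yet in the span. So $\pi$ is onto. It is also open, since it maps the basic open set defined by $\mu\in O$ and prescribed $v_1,\dots,v_n$ onto the open set of those $\mu\in O$ for which $v_1,\dots,v_n$ are independent.

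For a Borel set $A\subset\mathcal R$, let $A^\triangle$ be the set of $\mu\in\cPi$ such that $A\cap\pi^{-1}(\mu)$ is non-meagre in the Polish space $\pi^{-1}(\mu)$. We check by induction on $\alpha$ that $A^\triangle$ is $\boldsymbol\Sigma^0_\alpha$ whenever $A$ is. If $A$ is open, then $A^\triangle=\pi(A)$ is open. If $A=\bigcup_nA_n$ with $A_n\in\boldsymbol\Pi^0_{\beta_n}$ and $\beta_n<\alpha$, the Baire property gives
$$A^\triangle=\bigcup_n\bigcup_W\bigl(\pi(W)\setminus(W\setminus A_n)^\triangle\bigr),$$
where $W$ runs over a countable basis of $\mathcal R$. Each $(W\setminus A_n)^\triangle$ is $\boldsymbol\Sigma^0_{\beta_n}$ by the induction hypothesis, so $A^\triangle$ is $\boldsymbol\Sigma^0_\alpha$.

To conclude, take $A=\rho^{-1}(\widehat P_\cB)$, which is $\boldsymbol\Sigma^0_\alpha$. It equals $\pi^{-1}(\widehat P_{\cPi})$, and therefore $A^\triangle=\widehat P_{\cPi}$.
\end{proof}

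\section{Comments and open questions}

The method of \cite[Section 4]{lmr} would have worked in $\cPi$ if a certain set $K$ were $F_\sigma$, a point left undecided there. The following remark shows that it is not, so a different coding of the dual ball was needed.

\begin{remark}
For $f\in D_\mu$ define $T_\mu f\in[-1,1]^V$ by $T_\mu f(v)=f(v)/\mu(v)$ if $\mu(v)\neq0$, and $T_\mu f(v)=0$ otherwise. The set
$$K=\{(\mu,T_\mu f):\mu\in\cPi,\ f\in D_\mu\}$$
is $G_\delta$ in $\cPi\times[-1,1]^V$ by \cite[Remark 7.1]{lmr}. Suppose that it is also $F_\sigma$. By Baire's theorem in $K$, there is a basic open set $O$ such that $O\cap K$ is non-empty and its closure lies in $K$. The set $O$ restricts only coordinates in $\spann\{e_1,\dots,e_N\}$ for some $N$. Take $(\mu,T_\mu f)\in O$ and, for $v=\sum_jq_je_j$, put
\begin{align*}
\mu_k(v)&=\mu\Bigl(\sum_{j\leq N}q_je_j\Bigr)+\frac{\abs{q_{N+1}}}k+\sum_{j>N+1}\abs{q_j},\\
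f_k(v)&=f\Bigl(\sum_{j\leq N}q_je_j\Bigr)+\frac{q_{N+1}}k.
\end{align*}
The pairs $(\mu_k,T_{\mu_k}f_k)$ lie in $O\cap K$. By compactness of $[-1,1]^V$, a subsequence converges to some $(\nu,g)\in\cPi\times[-1,1]^V$. Then $\nu(e_{N+1})=0$ and $g(e_{N+1})=1$, so $(\nu,g)\notin K$, a contradiction.
\end{remark}

For every admissible topology on the closed subspaces of an isometrically universal separable space, there is a continuous map into $\cP$ that preserves the isometry type \cite{cddk1}. So all our upper bounds hold for these topologies too. We do not know whether the lower bounds hold for every admissible topology.

Theorem~\ref{thm:transfer} does not produce a continuous map from $\cPi$ to $\cB$ that preserves the isometry type, and we do not know whether one exists. This is \cite[Question 1]{cddk1}.

Finally, Proposition~\ref{prop:local} uses a whole neighbourhood of $\Delta$-points, and a single $\Delta$-point need not be a super $\Delta$-point \cite{mpr}. Our argument therefore does not decide the pointwise question from \cite{mpr}: if $x\in S_X$ satisfies \eqref{eq:far} for every convex combination of slices containing it, must $x$ be a super $\Delta$-point?

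\end{document}
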